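# Homogenization of the Dirac operator with concentrated mass: the sharp rate, the critical size, and the effective mass beyond it

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the planar Dirac operator whose mass has mean $m_\star$ and is concentrated on inclusions of size $d$, one in each cell of an $\varepsilon$-lattice. Khrabustovskyi and Lotoreichik proved norm resolvent convergence to the operator with constant mass $m_\star$ at the rate $\varepsilon^2d^{-1}\sqrt{\ln(\varepsilon/d)}$, provided this quantity tends to zero. They asked whether the rate is sharp and what happens for smaller $d$. We show that the exact order of the error is $\min\{1,\varepsilon\sqrt{\ln(\varepsilon/d)}+\varepsilon^4/d^2\}$, and we give a necessary and sufficient condition for convergence. We then remove all assumptions on the size and shape of the inclusions: the operator is always within $O(\varepsilon\sqrt{\ln(1/\varepsilon)})$ of a Dirac operator with a uniformly bounded effective mass. For separated inclusions this mass is an explicit nonlinear capacity.

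## 1. Introduction and results

Identify $\mathbb R^2$ with $\mathbb C$. A *mass* is a nonnegative function $m\in L^\infty(\mathbb R^2)$. For masses $m,b$ put
$$H_m=-i(\sigma_1\partial_1+\sigma_2\partial_2)+m\sigma_3,\qquad \delta(m,b)=\|(H_m-i)^{-1}-(H_b-i)^{-1}\|,$$
where $H_m$ has domain $H^1(\mathbb R^2;\mathbb C^2)$. The *cells* are the squares $Y_k=\varepsilon k+(-\varepsilon/2,\varepsilon/2)^2$, $k\in\mathbb Z^2$. The basic example is
$$m=\sum_k\frac{m_\star\varepsilon^2}{|\Omega_k|}\,1_{\Omega_k},\qquad \Omega_k\subset Y_k\ \text{measurable},\quad \inf_k|\Omega_k|>0, \tag{1.1}$$
with $m_\star>0$ fixed. Let $d_k$ be the radius of the smallest closed disc containing $\Omega_k$, and let $d=\inf_k d_k$. We sometimes assume, for a fixed $r_0>0$:

**(In)** Each $\Omega_k$ contains a disc of radius $r_0d_k$.

### 1.1. Previous results

Khrabustovskyi and Lotoreichik [KL] consider (1.1) for connected $C^{2,1}$ domains satisfying (In) and, after rescaling, uniform trace and Poincaré inequalities. They prove
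$$\delta(m,m_\star)\le C\,\frac{\varepsilon^2}{d}\sqrt{\ln(\varepsilon/d)} \tag{1.2}$$
if the right side tends to zero. They leave open whether this condition is necessary, whether the rate is sharp, and whether smaller inclusions produce a different limit.

I know of no later improvement of (1.2). The recent theory of first-order systems by Dang, Gorb and Jiménez Bolaños [DGJ] excludes unbounded contrast. For periodic inclusions, Barbaroux, Cornean and Stockmeyer [BCS] bound the spectral gap from below when the product of the height and the radius of an inclusion is small. For large heights, an approximate formula for the gap appears in the physics literature [BTP].

### 1.2. New results

Fix a smooth radial $\varrho\ge0$ with integral one, supported in the unit disc. Put $\varrho_r=r^{-2}\varrho(\cdot/r)$ and $S_rF=\varrho_r*F$. Define
$$\eta=\varepsilon\sqrt{\ln\big(e+\min\{\|m\|_\infty,\,1/\varepsilon\}\big)}.$$
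Thus $\varepsilon\le\eta\le\varepsilon\sqrt{\ln(e+1/\varepsilon)}$ for every mass. For (1.1) with (In) we also have $\eta\le C\varepsilon\sqrt{\ln(\varepsilon/d)}$. For bounded $F$ let
$$\|F\|_{\mathcal M}=\sup\Big\{\Big|\int Fuv\Big|:\ u,v\text{ real},\ \|u\|_{H^1},\|v\|_{H^1}\le1\Big\}\le\|F\|_\infty .$$

All estimates below hold for $0<\varepsilon\le\varepsilon_0$. The positive constants $c,C,\varepsilon_0$ depend only on $\varrho$ and on those of the parameters $m_\star,r_0,\Lambda,M,s$ that occur in the statement. We write $A\asymp B$ for $cB\le A\le CB$.

**Theorem 1 (sharp rate and convergence criterion).** Let $m$ be any mass with mean $m_\star$ on every cell. Define $\tau=\min\{1,\varepsilon^2\|m\|_{L^\infty(Y_k)}\}$ on $Y_k$.

(a) With no further assumption,
$$\delta(m,m_\star)\le C(\eta+\|\tau\|_{\mathcal M})\le C(\eta+\varepsilon^2\|m\|_\infty).$$

(b) For (1.1) with (In), also $\delta(m,m_\star)\ge c\|\tau\|_{\mathcal M}-C\eta$. For a family of such masses, $\delta(m,m_\star)\to0$ as $\varepsilon\to0$ if and only if
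$$\sup_{x\in\mathbb R^2}\ \varepsilon^2\sum_{k:\,|\varepsilon k-x|<1}\min\{1,\varepsilon^4/d_k^2\}\longrightarrow0 .$$

(c) If in addition $d_k\le\min\{\Lambda d,\varepsilon/2\}$ for all $k$, then
$$\delta(m,m_\star)\asymp\min\Big\{1,\ \varepsilon\sqrt{\ln(\varepsilon/d)}+\frac{\varepsilon^4}{d^2}\Big\}.$$
In particular, convergence holds exactly when $d/\varepsilon^2\to\infty$.

The lower bound in (c) needs some restriction such as $d_k\le\varepsilon/2$, since otherwise the inclusions could fill the cells. For $d_k=\varepsilon^\kappa$ the comparison with (1.2) is as follows.

| Range | Bound (1.2) | Exact order of $\delta(m,m_\star)$ |
|---|---|---|
| $1<\kappa\le 3/2$ | $\varepsilon^{2-\kappa}\sqrt{\ln(1/\varepsilon)}$ | $\varepsilon\sqrt{\ln(1/\varepsilon)}$ |
| $3/2<\kappa<2$ | $\varepsilon^{2-\kappa}\sqrt{\ln(1/\varepsilon)}$ | $\varepsilon^{4-2\kappa}$ |
| $\kappa\ge2$ | not covered | $1$ |

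The next two theorems identify what replaces $m_\star$. Their hypothesis, for a fixed $M\ge1$, is:

**(H)** For each $k$ there is $x_k\in\overline{Y_k}$ such that $\int_{Y_k\setminus B(x_k,M\varepsilon^2)}m\le M\varepsilon^2$.

Every mass (1.1) satisfies (H) with $M=\max\{1,m_\star\}$, whatever the sets $\Omega_k$. Masses of arbitrary height on discs of radius $M\varepsilon^2$, one per cell, also satisfy (H).

**Theorem 2 (arbitrary geometry).**

(a) Assume (H), and write $\partial=\frac12(\partial_1-i\partial_2)$. The equation
$$2\partial\bar w+mw=\eta^{-1}(1-w)$$
has a unique solution $w:\mathbb C\to\mathbb C$ with $\int e^{-|z|/\eta}(|w|^2+|\nabla w|^2)<\infty$. The function $m_{\rm eff}=S_\eta(m|w|^2)$ satisfies
$$0\le m_{\rm eff}\le C,\qquad \delta(m,m_{\rm eff})\le C\eta .$$

(b) If a mass $m$ vanishes outside $\bigcup_kB(x_k,r)$, where $x_k\in\overline{Y_k}$ and $r\le\varepsilon^2$, then $\delta(m,0)\le C(\eta+\sqrt r/\varepsilon)$. In particular, for (1.1) with $\sup_kd_k=o(\varepsilon^2)$, the limit is the massless Dirac operator.

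For a compactly supported mass $\mu$ define
$$\operatorname{cap}(\mu)=\min_{g\in L^2(\mu)}\int\bigg(|g(z)|^2+\Big|1-\frac1{2\pi}\int\frac{g(y)\mu(y)}{z-y}\,dy\Big|^2\bigg)\mu(z)\,dz, \tag{1.3}$$
where $g$ is complex valued and $dy,dz$ denote area measure.

**Theorem 3 (explicit effective mass).** Assume (H), and suppose that $m$ vanishes within distance $s\varepsilon$ of the cell boundaries, for a fixed $s\in(0,\frac12)$. Put $b=\varepsilon^{-2}\operatorname{cap}(m1_{Y_k})$ on $Y_k$. Then $0\le b\le C$ and $\delta(m,b)\le C\eta$.

**Corollary 4.** Let $\Omega$ be a measurable set of positive area and outer radius one. In Theorem 3 let $m=h\sum_k1_{\Omega_k}$, where each $\Omega_k\subset Y_k$ is congruent to $d\Omega$, and put $t=hd$. Then $b$ is the constant $d\varepsilon^{-2}\operatorname{cap}(t1_\Omega)$, and
$$|\operatorname{dist}(0,\operatorname{spec}H_m)-b|\le C\eta.$$
Moreover:

(i) The function $\Gamma_\Omega(t)=\operatorname{cap}(t1_\Omega)/(t|\Omega|)$ is continuous and decreases strictly from $\Gamma_\Omega(0)=1$ to $\Gamma_\Omega(\infty)=0$. In the model (1.1), if $d/\varepsilon^2\to\lambda\in[0,\infty]$, then $H_m$ converges in the norm resolvent sense to the Dirac operator with constant mass
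$$m_\star\,\Gamma_\Omega\Big(\frac{m_\star}{\lambda|\Omega|}\Big).$$

(ii) For the unit disc, $\operatorname{cap}(t1_\Omega)=2\pi I_1(t)/I_0(t)$, where $I_0,I_1$ are the modified Bessel functions.

(iii) If $\Omega$ is a Jordan domain with $C^\infty$ boundary, then $\operatorname{cap}(t1_\Omega)\to2\pi\gamma$ as $t\to\infty$, where $\gamma$ is the logarithmic (equivalently, analytic) capacity of $\overline\Omega$.

Thus $d\asymp\varepsilon^2$ is the critical size, and $b$ is a Dirac analogue of the "strange term" of Cioranescu and Murat [CM]. For $d=\varepsilon^2$ the corollary determines the spectral gap uniformly in $t>0$. Lemma 9 below shows that for $d=\varepsilon^2$ and fixed $t$ the rate in Theorem 3 is attained.

### 1.3. Method

The proof in [KL] controls the $H^1$ norm by the graph norm of $H_m$, and this is where its size restriction arises. We replace that step by a regularity estimate that is uniform in the height of the mass (Lemma 6). It rests on the equation satisfied by the *square* of a solution, a device familiar from the massive Ising model; see Park [P]. We also use correctors regularized by a zero-order term [PV], exponential weights [CT], and smoothing of the macroscopic factor [ZP]. As in [KL], resolvent differences are estimated by duality.

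## 2. A scalar reformulation

Regard $L^2=L^2(\mathbb C;\mathbb C)$ as a *real* Hilbert space, with $(u,v)=\operatorname{Re}\int u\bar v$ and norm $\|\cdot\|$. Put
$$Ju=2\partial\bar u=\overline{2\bar\partial u}.$$
On the pair $(\operatorname{Re}u,\operatorname{Im}u)$, the operator $J$ acts as $\sigma_3\partial_1-\sigma_1\partial_2$. Hence $J$ is skew-adjoint with domain $H^1$, and $\|Ju\|=\|\nabla u\|$. Also
$$J(uv)=\bar u\,Jv+\bar v\,Ju,\qquad J(iu)=-iJu, \tag{2.1}$$
and $|J\chi|=|\nabla\chi|$ for real $\chi$. For every mass $m$, the operator $R_m=(J+1+m)^{-1}$ exists and has norm at most one.

We claim that, with absolute constants,
$$\delta(m,b)\asymp\|R_m-R_b\|. \tag{2.2}$$
Indeed, $\sigma_3(H_m+\sigma_3)=\sigma_2\partial_1-\sigma_1\partial_2+1+m$. Conjugation by the unitary matrix $(1-i\sigma_1)/\sqrt2$ turns this into the complexification of $J+1+m$. So $B_m=(H_m+\sigma_3)^{-1}$ satisfies $\|B_m\|\le1$ and $\|B_m-B_b\|=\|R_m-R_b\|$. With $A_m=(H_m-i)^{-1}$ and $Z=\sigma_3+i$, the resolvent identity gives
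$$A_m-A_b=(1+A_mZ)(B_m-B_b)(1+ZA_b),$$
$$B_m-B_b=(1-B_mZ)(A_m-A_b)(1-ZB_b).$$
This proves (2.2).

If $0\le b,b'\le C$, then $R_{b'}$ and $R_b^*$ are isomorphisms $L^2\to H^1$ with uniform bounds. Since $R_b-R_{b'}=R_b(b'-b)R_{b'}$, we get
$$\delta(b,b')\asymp\|b-b'\|_{\mathcal M}. \tag{2.3}$$

The norm $\|\cdot\|_{\mathcal M}$ is translation invariant, and it is monotone on nonnegative functions. For $0\le F\le1$,
$$c\sup_x\int_{B(x,1)}F\le\|F\|_{\mathcal M}\le C\sup_x\Big(\int_{B(x,1)}F\Big)^{1/2}. \tag{2.4}$$
The first inequality follows by testing with a bump function. The second follows from Hölder's inequality and the embedding $H^1\subset L^4$ on unit squares.

## 3. Regularity uniform in the height of the mass

The kernel
$$N_\varepsilon(z)=\frac1{\pi z}-\varrho_\varepsilon*\frac1{\pi z}=\frac1{\pi z}\int_{|y|>|z|}\varrho_\varepsilon(y)\,dy$$
has compact support and satisfies $\bar\partial N_\varepsilon=\delta_0-\varrho_\varepsilon$. Therefore, for $F\in W^{1,1}_{\rm loc}$,
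$$F-S_\varepsilon F=N_\varepsilon*\bar\partial F,\qquad |F-S_\varepsilon F|\le\mathcal I(\bar\partial F),\quad\text{where } \mathcal Ig(z)=\int_{|y|<\varepsilon}\frac{|g(z-y)|}{|y|}\,dy. \tag{3.1}$$

For a cell $Y$, let $nY$ be the concentric square of side $n\varepsilon$. Since $\int_E|z-y|^{-1}dz\le2\sqrt{\pi|E|}$ for every measurable $E$,
$$\int_E\mathcal Ig\le2\sqrt{\pi|E|}\ \|g\|_{L^1((n+2)Y)}\qquad(E\subset nY). \tag{3.2}$$
Suppose $\|g\|_{L^1(3Y)}\le\varepsilon\alpha$. Then (3.2) gives $|Y\cap\{\mathcal Ig>t\}|\le\varepsilon^2\min\{1,4\pi\alpha^2/t^2\}$. Integrating against $2t\,dt$, we obtain
$$\|\min\{\mathcal Ig,T\alpha\}\|_{L^2(Y)}\le C\varepsilon\alpha\sqrt{1+\ln T}\qquad(T\ge1). \tag{3.3}$$

In the next two lemmas $Y$ is a cell, $v\in H^1_{\rm loc}$, $f=(J+m)v$, and
$$a^2=\int_{5Y}\big(|v|^2+m|v|^2+|f||v|\big),\qquad\beta=\|f\|_{L^2(3Y)}.$$

**Lemma 5.** For any mass $m$ and any measurable $E\subset3Y$,
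$$\int_E|v|^2\le C_0a^2\big(\varepsilon^{-2}|E|+|E|^{1/2}\big), \tag{3.4}$$
where $C_0$ depends only on $\varrho$. With $C_1=\sqrt{2C_0}$,
$$\|(|v|-C_1a/\varepsilon)_+\|_{L^2(Y)}\le C_1\varepsilon a. \tag{3.5}$$

*Proof.* We have $v^2\in W^{1,1}_{\rm loc}$ and
$$\bar\partial(v^2)=v\,\overline{Jv}=v\bar f-m|v|^2. \tag{3.6}$$
So $\|\bar\partial(v^2)\|_{L^1(5Y)}\le a^2$. Also $|S_\varepsilon(v^2)|\le Ca^2/\varepsilon^2$ on $3Y$. Now (3.1) for $F=v^2$, together with (3.2), gives (3.4).

For (3.5) we may assume $a>0$. Take $E=Y\cap\{|v|>C_1a/\varepsilon\}$ and $X=\int_E|v|^2$. Then $|E|\le\varepsilon^2X/(C_1a)^2$, so (3.4) gives $X\le\frac12X+\frac12C_1\varepsilon aX^{1/2}$. Hence $X^{1/2}\le C_1\varepsilon a$. ∎

**Lemma 6.** Under (H),
$$\sup_Y|S_\varepsilon(mv)|\le C(a/\varepsilon+\beta),\qquad\|v-S_\varepsilon v\|_{L^2(Y)}\le C\eta(a+\beta).$$

*Proof.* With $r=M\varepsilon^2$, define
$$\chi(z)=\max_k\min\{1,(2-|z-x_k|/r)_+\}. \tag{3.7}$$
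Then $|\nabla\chi|\le1/r$ and $\int_{3Y}(1-\chi)m\le9M\varepsilon^2$. The set $E=3Y\cap\{\chi>0\}$ has area at most $C\varepsilon^4$. By (3.4), $\|v\|_{L^2(E)}\le C\varepsilon a$. By (2.1),
$$mv=p-J(\chi v),\qquad p=(1-\chi)mv+\chi f+\bar v\,J\chi .$$
The Cauchy–Schwarz inequality, applied to each term, gives
$$\|p\|_{L^1(3Y)}\le C(\varepsilon a+\varepsilon^2\beta),\qquad\|\chi v\|_{L^1(3Y)}\le C\varepsilon^3a .$$
Since $|\varrho_\varepsilon|\le C\varepsilon^{-2}$ and $|\nabla\varrho_\varepsilon|\le C\varepsilon^{-3}$, the first assertion follows. For the second we distinguish two cases.

*Case $\|m\|_\infty\ge1/\varepsilon$.* Put $\tilde v=(1-\chi)v$ and $h=|\tilde v-S_\varepsilon\tilde v|$. Then $J\tilde v=f-p$, and $h\le|v|+Ca/\varepsilon$ on $Y$. So for $\alpha=C'(a+\beta)$ with $C'$ large enough,
$$\|J\tilde v\|_{L^1(3Y)}\le\varepsilon\alpha,\qquad(h-\alpha/\varepsilon)_+\le(|v|-C_1a/\varepsilon)_+\ \text{ on }Y.$$
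Write $h=\min\{h,\alpha/\varepsilon\}+(h-\alpha/\varepsilon)_+$. Bound the first term by (3.1) and (3.3) with $T=1/\varepsilon$, and the second by (3.5). This gives $\|h\|_{L^2(Y)}\le C\eta\alpha$. The remaining part satisfies $\|\chi v-S_\varepsilon(\chi v)\|_{L^2(Y)}\le2\|v\|_{L^2(E)}\le C\varepsilon a$.

*Case $\|m\|_\infty<1/\varepsilon$.* Now (H) implies $\int_{3Y}m\le C\varepsilon^2$. Put $h=|v-S_\varepsilon v|$, $T=1+\|m\|_\infty$ and $\alpha=C'(a+\beta)$. For $C'$ large enough, $Jv=f-mv$ satisfies
$$\|Jv\|_{L^1(3Y)}\le\varepsilon\alpha,\qquad\|Jv\|_{L^2(3Y)}\le T^{1/2}\alpha .$$
Since $\|N_\varepsilon\|_{L^{4/3}}\le C\varepsilon^{1/2}$, Young's inequality gives $\|h\|_{L^4(Y)}\le C(\varepsilon T)^{1/2}\alpha$. Hence
$$\int_Y(h-T\alpha)_+^2\le(T\alpha)^{-2}\int_Yh^4\le C\varepsilon^2\alpha^2 .$$
Together with (3.3), this gives $\|h\|_{L^2(Y)}\le C\eta\alpha$. ∎

We shall use a global form of Lemma 6. Let $v=R_m^*g$. Then $\|v\|^2+\|\sqrt m\,v\|^2=(g,v)\le\|g\|^2$, and $(J+m)(iv)=i(g-v)$ by (2.1). So the quantities $a^2+\beta^2$ associated with $iv$ have sum at most $C\|g\|^2$ over all cells. Summing Lemma 6, and using $\|\nabla S_\varepsilon v\|=\|JS_\varepsilon v\|$, we obtain under (H)
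$$\|v-S_\varepsilon v\|\le C\eta\|g\|,\qquad\|S_\varepsilon v\|_{H^1}\le C\|g\|. \tag{3.8}$$

## 4. A corrector criterion

Let $P$ denote averaging over each cell. Put
$$[F]_p=\sup_x\Big(\eta^{-2}\int_{B(x,\eta)}|F|^p\Big)^{1/p}.$$
For a distribution $F$, put
$$\|F\|_*=\sup|\langle F,S_\eta u\,S_\eta v\rangle|,$$
the supremum being over real, compactly supported $u,v$ in the unit ball of $H^1$. This quantity is monotone on nonnegative functions, as one sees by replacing $u,v$ with $|u|,|v|$.

We write $F\sim F'$ if $\|F-F'\|_*\le C\eta$. This relation passes to real and imaginary parts.

For $g\in L^2$ let $g^\sharp(x)=\sup_{B(x,2\eta)}|S_\eta g|$. Then $g^\sharp(x)^2\le C\eta^{-2}\int_{B(x,3\eta)}|g|^2$, so Fubini's theorem gives
$$\int|F|\,(g^\sharp)^2\le C[F]_1\|g\|^2. \tag{4.1}$$

**Lemma 7.**

(i) $\|F\|_*+\|\partial_jF\|_*\le C[F]_1$ for $j=1,2$.

(ii) $\|F-S_\eta F\|_*+\|F-PF\|_*\le C\eta[F]_1$.

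(iii) $\big|\|F\|_*-\|F\|_{\mathcal M}\big|\le2\eta\|F\|_\infty$.

*Proof.* Let $\psi=S_\eta u\,S_\eta v$ and $\Psi(x)=\sup_{B(x,2\eta)}(|\psi|+|\nabla\psi|)$. Applying (4.1) to $u$, $v$ and their derivatives gives $\int|F|\Psi\le C[F]_1$. This proves (i). For (ii), move $S_\eta$ and $P$ onto $\psi$ and use $|\psi-S_\eta\psi|+|\psi-P\psi|\le3\eta\Psi$. For (iii), the bound $\|u-S_\eta u\|\le\eta\|\nabla u\|$ gives $\|uv-\psi\|_{L^1}\le2\eta$. ∎

**Proposition 8.** Assume (H), and let $0\le b\le C$. Suppose that for $\xi\in\{1,i\}$ there are $\phi_\xi\in H^1_{\rm loc}$ such that, with $q_\xi=(J+m)(\xi-\phi_\xi)$,
$$[\phi_\xi]_2\le C\eta,\qquad[q_\xi]_2\le C,\qquad q_\xi\sim b\xi .$$
Then $\delta(m,b)\le C\eta$.

*Proof.* Let $u\in C_c^\infty$ and $f=(J+1+b)u$. Such $f$ are dense in $L^2$. Assume $\|f\|\le1$, so that $\|u\|_{H^1}\le C$. Write $U=S_\eta u=U_1+iU_i$ with $U_1,U_i$ real, and set
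$$\tilde u=\sum_\xi U_\xi(\xi-\phi_\xi)\in H^1 .$$
By (2.1),
$$(J+1+m)\tilde u=(J+1)U+\sum_\xi U_\xi q_\xi-\sum_\xi\big(\bar\phi_\xi\,JU_\xi+\phi_\xi U_\xi\big).$$
By (4.1), the first two terms on the right are $O(1)$ in $L^2$, while the last sum and $\tilde u-u$ are $O(\eta)$ in $L^2$.

Let $\|g\|\le1$, $v=R_m^*g$, $v_0=S_\varepsilon v$ and $V=S_\eta v_0$. By (3.8), $\|v_0\|_{H^1}\le C$, and $v,v_0,V$ differ by $O(\eta)$ in $L^2$. Therefore
$$\begin{aligned}(R_bf,g)&=((J+1+m)\tilde u,v)+O(\eta)\\&=((J+1)U,v_0)+\sum_\xi(U_\xi q_\xi,V)+O(\eta)\\&=((J+1)u,V)+(bU,V)+O(\eta)\\&=(f,v)+O(\eta).\end{aligned}$$
The third line uses $q_\xi\sim b\xi$, tested with the real and imaginary parts of $u$ and $v_0$. Here $v_0$ may be cut off far from the support of $u$. Since $(f,v)=(R_mf,g)$, the result follows from (2.2). ∎

## 5. Proof of Theorem 2

**Step 1: weighted solvability.** For $\eta\le\ell\le1$ and $z_0\in\mathbb C$, let $\omega=e^{-|z-z_0|/\ell}$. Write $(\cdot,\cdot)_\omega$ and $\|\cdot\|_\omega$ for the real inner product and norm with weight $\omega$. The space
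$$X_\ell=\{\psi\in H^1_{\rm loc}:\|\psi\|_\omega+\|\nabla\psi\|_\omega<\infty\}$$
does not depend on $z_0$. We have $\int\omega=2\pi\ell^2$ and $|\bar\partial\omega|=\omega/(2\ell)$. Also, $\omega$ varies by a bounded factor on each $5Y$.

For $\psi\in X_\ell$, integration by parts gives $(J\psi,\psi)_\omega=-\operatorname{Re}\int\psi^2\bar\partial\omega$. Hence, for every mass $m$,
$$((J+\ell^{-1}+m)\psi,\psi)_\omega\ge\frac1{2\ell}\|\psi\|_\omega^2+\|\sqrt m\,\psi\|_\omega^2. \tag{5.1}$$
Conjugation by $\omega^{1/2}$ turns $J+\ell^{-1}+m$ into an operator $J+B$ with domain $H^1$, where $B$ is bounded and $(Bu,u)\ge\|u\|^2/(2\ell)$. This operator and its adjoint are bounded below, so it is invertible. Thus, for $\xi\in\{1,i\}$, there is a unique $\phi=\phi_\xi^\ell\in X_\ell$ with
$$(J+\ell^{-1}+m)\phi=m\xi. \tag{5.2}$$
The function $w$ in the theorem is $1-\phi_1^\eta$.

**Step 2: size of the corrector.** Put $w=\xi-\phi$ and $q=(J+m)w=\phi/\ell$. Define the finite quantities
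$$Q=\|q\|_\omega,\qquad A^2=\int\omega\big(|w|^2+m|w|^2+|q||w|\big).$$
By (3.6), $m|w|^2=w\bar q-\bar\partial(w^2-\xi^2)$. Moreover $|w^2-\xi^2|\le\ell|q|(|w|+1)$. Integration against $\omega$ gives
$$\int\omega m|w|^2\le2\int\omega|q|(|w|+1).$$
Since $\|w\|_\omega\le C\ell(1+Q)$, it follows that
$$A^2\le C\ell(\ell+Q+Q^2). \tag{5.3}$$

Apply Lemma 6 to $w$ and sum over the cells with weight $\omega$. This gives
$$\|S_\varepsilon(mw)\|_\omega\le C(A+\varepsilon Q),\qquad\|\phi-S_\varepsilon\phi\|_\omega\le C\eta(A+Q).$$
Next, $(J+\ell^{-1})S_\varepsilon\phi=S_\varepsilon(mw)$, so (5.1) with zero mass gives $\|S_\varepsilon\phi\|_\omega\le2\ell\|S_\varepsilon(mw)\|_\omega$. Combining these bounds,
$$Q\le C_2A+C_2(\eta/\ell)Q,$$
where $C_2\ge1$ does not depend on $\ell$ or $z_0$.

First take $\ell=L:=2C_2\eta$. Then $Q\le2C_2A$, so (5.3) gives $Q^2\le CL(L+Q+Q^2)$. For small $\varepsilon$ this forces $Q\le CL$, that is, $\|\phi^L_\xi\|_\omega\le C\eta^2$.

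To pass to $\ell=\eta$, note that
$$(J+\eta^{-1}+m)(\phi^\eta_\xi-\phi^L_\xi)=(L^{-1}-\eta^{-1})\phi^L_\xi .$$
The weight for $\ell=\eta$ is at most the weight for $\ell=L$. So (5.1) yields $\|\phi_\xi^\eta\|_\omega\le C\eta^2$ for $\ell=\eta$, and then (5.3) yields $A\le C\eta$.

From now on $\ell=\eta$, and we write $\phi_\xi,w_\xi,q_\xi$ for the corresponding functions. Since $z_0$ is arbitrary,
$$[\phi_\xi]_2\le C\eta,\qquad[q_\xi]_2\le C,\qquad[m|w_\xi|^2]_1\le C. \tag{5.4}$$
In particular $0\le m_{\rm eff}\le C$.

**Step 3: the effective coefficient is scalar.** For $\xi,\zeta\in\{1,i\}$, (2.1) gives
$$J(w_\xi w_\zeta-\xi\zeta)=\bar w_\xi q_\zeta+\bar w_\zeta q_\xi-2m\operatorname{Re}(\bar w_\xi w_\zeta).$$
By (5.4), $[w_\xi w_\zeta-\xi\zeta]_1+[\bar\phi_\xi q_\zeta]_1\le C\eta$. Lemma 7(i) therefore shows that
$$\bar\xi q_\zeta+\bar\zeta q_\xi\sim2m\operatorname{Re}(\bar w_\xi w_\zeta).$$
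For $\xi=\zeta=1$, this and Lemma 7(ii) give
$$q_1\sim m|w_1|^2\sim m_{\rm eff}. \tag{5.5}$$
Taking imaginary parts for $(\xi,\zeta)=(i,i)$ gives $\operatorname{Re}q_i\sim0$. Taking imaginary parts for $(\xi,\zeta)=(1,i)$ gives $\operatorname{Im}q_i\sim\operatorname{Re}q_1$. Hence $q_i\sim i\,m_{\rm eff}$, and Proposition 8 proves (a).

**Step 4: proof of (b).** Here (H) holds with $M=1$. Define $\chi$ by (3.7) with the given $r$, and let $E=\{\chi>0\}$. Then $|E\cap Y|\le Cr^2$ for every cell.

Let $\|f\|,\|g\|\le1$, $U=S_\varepsilon R_0f$ and $v=R_m^*g$. Summing (3.4) for $iv$ gives $\|1_Ev\|\le C\sqrt r$. For any $F\in L^2$, the bound $\sup_Y|S_\varepsilon F|\le C\varepsilon^{-1}\|F\|_{L^2(3Y)}$ gives $\|1_ES_\varepsilon F\|\le C(r/\varepsilon)\|F\|$. Since $m(1-\chi)=0$,
$$(J+1+m)\big((1-\chi)U\big)=(1-\chi)S_\varepsilon f-\bar U\,J\chi .$$
Pair this with $v$. The left side gives $(R_0f,g)+O(\varepsilon)$. By (3.8), the first term on the right gives $(R_mf,g)+O(\eta)$. The last term contributes at most $r^{-1}\|1_EU\|\|1_Ev\|\le C\sqrt r/\varepsilon$. Now apply (2.2). ∎

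## 6. Proof of Theorem 1

Condition (H) holds with $M=\max\{1,m_\star\}$. Let $\phi=\phi_1$ and $w=w_1$ be as in (5.4). We have $[m]_1\le C$, and hence $[m|\phi|^2]_1\le C$.

By Lemma 7, $m\sim Pm=m_\star$ and $q_1=mw-J\phi\sim mw$. By (5.5), both $m\operatorname{Re}w$ and $m|w|^2$ are therefore $\sim m_{\rm eff}$. Consequently
$$m|\phi|^2=m-2m\operatorname{Re}w+m|w|^2\sim m_\star-m_{\rm eff}.$$
Theorem 2(a), (2.3) and Lemma 7(iii) now give
$$c\,\|m|\phi|^2\|_*-C\eta\le\delta(m,m_\star)\le C\,\|m|\phi|^2\|_*+C\eta. \tag{6.1}$$

**Proof of (a).** Put $m'=m1_{\{\tau<1\}}$ and $\psi=\frac12N_\varepsilon*m'$. Then $J\psi=m'-S_\varepsilon m'$. Since $\psi$ and $\bar\partial\psi$ are bounded, $\nabla\psi$ is uniformly locally in $L^2$, so $\psi\in X_\eta$.

For $g\ge0$ we have $\int g(y)|z-y|^{-1}dy\le C(\|g\|_{L^1}\|g\|_\infty)^{1/2}$, by splitting the integral at radius $(\|g\|_{L^1}/\|g\|_\infty)^{1/2}$. Applying this to each $m'1_{Y_k}$ gives
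$$|\psi|^2\le C\tau^*,\qquad\text{where }\tau^*(z)=\sum_{j\in\{-1,0,1\}^2}\tau(z+\varepsilon j).$$
In particular $|\psi|\le C\varepsilon T$ with $T=1+\min\{\|m\|_\infty,1/\varepsilon\}$. Also $|\psi|\le\mathcal Im'$. So (3.3) with $\alpha=C\varepsilon$ gives $\|\psi\|_{L^2(Y)}\le C\varepsilon\eta$ on every cell.

By (5.2),
$$(J+\eta^{-1}+m)(\phi-\psi)=mF_1+F_2,$$
where $F_1=1_{\{\tau=1\}}-\psi$ and $F_2=S_\varepsilon m'-\eta^{-1}\psi$. The bounds above give $|F_1|^2\le C\tau^*$ and $\|F_2\|_\omega\le C\eta$. By (5.1) and the inequality $2xy\le x^2+y^2$,
$$\|\sqrt m(\phi-\psi)\|_\omega^2\le\|\sqrt m\,F_1\|_\omega^2+\eta\|F_2\|_\omega^2 .$$
Since $\tau^*$ is constant on cells and $Pm=m_\star$, it follows that
$$\int\omega m|\phi|^2\le C\int\omega m\tau^*+C\eta^3\le C\int\omega\tau+C\eta^3 .$$
This holds for every centre $z_0$ of the weight. Hence, pointwise,
$$0\le S_\eta(m|\phi|^2)\le C\,\big(\eta^{-2}e^{-|\cdot|/\eta}\big)*\tau+C\eta .$$
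The convolution kernel has integral $2\pi$. By monotonicity and translation invariance, $\|S_\eta(m|\phi|^2)\|_{\mathcal M}\le C\|\tau\|_{\mathcal M}+C\eta$. Lemma 7(ii), (iii) and (6.1) finish the proof.

**Proof of (b).** By (In), $\tau\asymp\min\{1,\varepsilon^4/d_k^2\}$ on $Y_k$. Let $B=B(y,r)\subset\Omega_k$ with $r=r_0d_k\le\eta$, and let $h=m_\star\varepsilon^2/|\Omega_k|$. On $B$, equation (5.2) reads $J\phi+(\eta^{-1}+h)\phi=h$.

Multiply this by $(1-|z-y|/r)_+$, whose integral is $|B|/3$, and integrate by parts. We get
$$\frac{h|B|}3\le\Big(\frac2r+h\Big)\int_B|\phi| .$$
Now $h|B|\ge m_\star r_0^2\varepsilon^2$ and $hr\ge c\varepsilon^2/d_k$. By the Cauchy–Schwarz inequality,
$$\int_{Y_k}m|\phi|^2\ge\frac{h|B|}9\Big(\frac{hr}{2+hr}\Big)^2\ge c\,\varepsilon^2\min\{1,\varepsilon^4/d_k^2\}.$$
Thus $P(m|\phi|^2)\ge c\tau$. Monotonicity and Lemma 7(ii), (iii) give $\|m|\phi|^2\|_*\ge c\|\tau\|_{\mathcal M}-C\eta$. The lower bound follows from (6.1). The convergence criterion then follows from (a) and (2.4), because $\eta\to0$.

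For (c) we need one more lower bound.

**Lemma 9.** Suppose a mass $m$ vanishes almost everywhere outside $\bigcup_kB(x_k,r)$, where $x_k\in\overline{Y_k}$ and $r\le\varepsilon/2$. Then for every constant $b>0$,
$$\delta(m,b)\ge\frac{cb}{1+b}\min\{1,\varepsilon\sqrt{\ln(\varepsilon/r)}\}.$$

*Proof.* Let $r'=0.55\,\varepsilon$. Let $\zeta_k$ be the function $\ln(|z-x_k|/r)/\ln(r'/r)$ truncated to $[0,1]$, and let $\zeta=\min_k\zeta_k$. Fix $0\le u\in C_c^\infty$ equal to $1$ on a unit square, and put $v=u\zeta$.

Each $\zeta_k$ has Dirichlet integral $2\pi/\ln(r'/r)\le C/\ln(\varepsilon/r)$. Hence
$$\|v\|_{H^1}^2\le C+\frac C{\varepsilon^2\ln(\varepsilon/r)} .$$
The discs $B(x_k,r')$ cover at most the area $\pi(0.55)^2+O(\varepsilon)<0.96$ of the unit square. So $(u,v)\ge0.04$.

Put $f=(J+1+b)u$ and $g=(-J+1)v$. Since $mv=0$, we have $v=R_m^*g$. Therefore
$$((R_m-R_b)f,g)=(f,v)-(u,g)=b(u,v).$$
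As $\|f\|\le C(1+b)$ and $\|g\|=\|v\|_{H^1}$, the lemma follows from (2.2). ∎

**Proof of (c).** The upper bound follows from (a) and $\delta\le2$.

For the lower bound, apply Lemma 9 with $r=\sup_kd_k$. The centre of the smallest disc containing $\Omega_k$ lies in $\overline{Y_k}$, and $\ln(\varepsilon/r)\asymp\ln(\varepsilon/d)$. We obtain
$$\delta(m,m_\star)\ge c\min\{1,\varepsilon\sqrt{\ln(\varepsilon/d)}\}\ge c'\eta .$$
By (2.4) and (b), this in turn gives
$$\min\{1,\varepsilon^4/d^2\}\le C\|\tau\|_{\mathcal M}\le C(\delta(m,m_\star)+\eta)\le C\delta(m,m_\star).$$
Adding the two estimates completes the proof of Theorem 1. ∎

## 7. The capacity formula

### 7.1. A single inclusion

For compactly supported $g\in L^2$ put $Gg=(2\pi z)^{-1}*\bar g$. Then $Gg\in H^1_{\rm loc}$ and $JGg=g$.

Let $\mu$ be a compactly supported mass. Equip $L^2(\mu)$ with $(g,g')_\mu=\operatorname{Re}\int\mu g\overline{g'}$. The operator $Kg=G(\mu g)$ is bounded on this space and is conjugate-linear. The form
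$$(Kg,g')_\mu=\operatorname{Re}\iint\frac{\mu(z)\mu(y)\,\overline{g(y)}\,\overline{g'(z)}}{2\pi(z-y)}\,dy\,dz$$
is antisymmetric, so $K^*=-K$. Thus $W=(1-K^2)^{-1}$ is symmetric, positive and complex-linear.

After replacing $g$ by $\bar g$, the functional in (1.3) becomes $\|g\|_\mu^2+\|1-Kg\|_\mu^2$. Its minimizer is $g=-KW1$, and so
$$\operatorname{cap}(\mu)=(W1,1)_\mu. \tag{7.1}$$

For $|\xi|=1$ put $w_\xi=(1+K)^{-1}\xi=W\xi-KW\xi$. Extend it to the plane by $w_\xi=\xi-G(\mu w_\xi)$. Then $(J+\mu)w_\xi=0$. We claim that
$$\int\mu w_\xi=\xi\operatorname{cap}(\mu),\qquad\int\mu|w_\xi|^2=\operatorname{cap}(\mu). \tag{7.2}$$
The symmetry $(W1,i)_\mu=(Wi,1)_\mu$ shows that $\int\mu W1$ is real, so it equals $\operatorname{cap}(\mu)$. Since $KW$ is skew-symmetric and conjugate-linear,
$$0=(KW\xi,\xi)_\mu=\operatorname{Re}\Big(\bar\xi^2\int\mu\,KW1\Big)\quad\text{for all }\xi .$$
Hence $\int\mu\,KW1=0$, which proves the first identity. The second follows from $\|w_\xi\|_\mu^2=((1+K)w_\xi,w_\xi)_\mu=(\xi,w_\xi)_\mu$.

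### 7.2. Proof of Theorem 3

The statement does not involve $\varrho$, so we may choose $\varrho$ supported in $B(0,s/4)$.

Fix $k$ and $\xi\in\{1,i\}$. Let $\mu=m1_{Y_k}$, let $w=w_\xi$ be as in §7.1, and put $\phi_k=\xi-w=G(\mu w)$. The functions $S_\varepsilon(\mu w)$ and
$$\phi_k-S_\varepsilon\phi_k=\tfrac12N_\varepsilon*(\mu\bar w)$$
are supported within distance $s\varepsilon/4$ of $\operatorname{supp}\mu$, hence in $Y_k$.

Apply Lemma 6 to $w$ on $Y_k$, with the mass $\mu\le m$. Here $\beta=0$, and by (7.2),
$$a^2=\operatorname{cap}(\mu)+\|w\|_{L^2(5Y_k)}^2 .$$
The lemma gives $|S_\varepsilon(\mu w)|\le Ca/\varepsilon$ and $\|\phi_k-S_\varepsilon\phi_k\|\le C\eta a$. Consequently
$$\operatorname{cap}(\mu)=\Big|\int S_\varepsilon(\mu w)\Big|\le C\varepsilon a,\qquad|S_\varepsilon\phi_k|=|GS_\varepsilon(\mu w)|\le Ca,\qquad\|\phi_k\|_{L^2(5Y_k)}\le C\eta a .$$
So $a^2\le C(\varepsilon a+\varepsilon^2+\eta^2a^2)$, which gives $a\le C\varepsilon$ for small $\varepsilon$. We conclude that $b\le C$, that $\|\phi_k\|_{L^2(Y_k)}\le C\varepsilon\eta$, and that $|\phi_k|\le C\varepsilon$ at distance greater than $s\varepsilon/4$ from $\operatorname{supp}\mu$.

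Choose $\theta_k\in C_c^\infty(Y_k;[0,1])$ with $|\nabla\theta_k|\le C/\varepsilon$, equal to $1$ at the points of $Y_k$ whose distance from $\partial Y_k$ is at least $s\varepsilon/2$. Take $\sum_k\theta_k\phi_k$ as the function $\phi_\xi$ in Proposition 8. Then $[\phi_\xi]_2\le C\eta$. On $Y_k$,
$$q_\xi=\mu w-J(\theta_k\phi_k)=-\bar\phi_k\,J\theta_k .$$
The last expression shows that $|q_\xi|\le C$. The middle expression and (7.2) show that $Pq_\xi=b\xi$. By Lemma 7(ii), $q_\xi\sim b\xi$, and Proposition 8 applies. ∎

### 7.3. Proof of Corollary 4

A change of variables in (1.3) shows that $\operatorname{cap}$ is invariant under congruences and that $\operatorname{cap}(h1_{d\Omega})=d\operatorname{cap}(hd\,1_\Omega)$. This gives the formula for $b$.

The Hausdorff distance between the spectra of two bounded normal operators is at most the norm of their difference. Apply this to $(H_m-i)^{-1}$ and $(H_b-i)^{-1}$. Since $\operatorname{spec}H_b=\mathbb R\setminus(-b,b)$ and $b\le C$, the estimate on the gap follows.

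**(i)** Let $K_\Omega$ be the operator $K$ for $\mu=1_\Omega$. By (7.1),
$$\Gamma_\Omega(t)=|\Omega|^{-1}\big((1+t^2K_\Omega^*K_\Omega)^{-1}1,1\big)_{L^2(\Omega)} .$$
The operator $K_\Omega$ is injective. Indeed, if the $H^1_{\rm loc}$ function $G(1_\Omega g)$ vanishes almost everywhere on $\Omega$, then so does its gradient, and hence so does $g=JG(1_\Omega g)$. The stated properties of $\Gamma_\Omega$ now follow from the spectral theorem.

In the model (1.1) we have $t=m_\star\varepsilon^2/(d|\Omega|)$ and $b=m_\star\Gamma_\Omega(t)$. Theorem 3 and (2.3) give the limit.

**(ii)** In polar coordinates, $2\bar\partial=e^{i\vartheta}(\partial_r+ir^{-1}\partial_\vartheta)$. Define
$$w=\frac{I_0(tr)-I_1(tr)e^{-i\vartheta}}{I_0(t)}\quad(r\le1),\qquad w=1-\frac{I_1(t)}{I_0(t)\,z}\quad(r\ge1).$$
This function is continuous. The identities $I_0'=I_1$ and $I_1'(x)+I_1(x)/x=I_0(x)$ give $(J+\mu)w=0$ for $\mu=t1_\Omega$. By Liouville's theorem $w=1-G(\mu w)$, so $w$ is the function $w_1$ of §7.1. By (7.2),
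$$w=1-\frac{\operatorname{cap}(\mu)}{2\pi z}+O(|z|^{-2}).$$
Comparing coefficients proves (ii).

**(iii)** In this part, constants may depend on $\Omega$. Substitute $F=1-(2\pi z)^{-1}*(tg1_\Omega)$ in (1.3). By Liouville's theorem,
$$\operatorname{cap}(t1_\Omega)=\min\int_\Omega\big(t|F|^2+4t^{-1}|\bar\partial F|^2\big), \tag{7.3}$$
where the minimum is over $F\in H^1_{\rm loc}$ that are holomorphic outside $\overline\Omega$ and satisfy $F(\infty)=1$. We compare this with Garabedian's extremal problem for analytic capacity [G].

Let $\Phi(z)=z/\gamma+O(1)$ map the exterior of $\Omega$ conformally onto the exterior of the unit disc. By the Kellogg–Warschawski theorem, $\Phi$ is smooth up to the boundary and $\Phi'$ does not vanish there.

For the lower bound, extend $1/\Phi$ to a Lipschitz function $\Theta$ on $\mathbb C$ with $|\Theta|\le1$. For the minimizer $F$ in (7.3), we have $\Theta F^2=\gamma/z+O(|z|^{-2})$ at infinity. Stokes' formula gives
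$$\pi\gamma=\int_\Omega\bar\partial(\Theta F^2)\le\int_\Omega\big(2|F||\bar\partial F|+C|F|^2\big)\le\Big(\frac12+\frac Ct\Big)\operatorname{cap}(t1_\Omega).$$

For the upper bound, let $F_0=\sqrt{\gamma\Phi'}$ with $F_0(\infty)=1$. This root exists because the exterior of $\Omega$, including $\infty$, is simply connected. Extend $F_0$ smoothly into $\Omega$. In (7.3) use the function equal to $F_0$ outside $\Omega$ and to $F_0e^{-t\operatorname{dist}(z,\partial\Omega)}$ inside. This gives
$$\operatorname{cap}(t1_\Omega)\le\int_\Omega\big(2t|F_0|^2+O(1)\big)e^{-2t\operatorname{dist}(z,\partial\Omega)}\,dz .$$
As $t\to\infty$, the right side tends to $\int_{\partial\Omega}|F_0|^2=\gamma\int_{\partial\Omega}|\Phi'|=2\pi\gamma$. ∎
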